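\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fd}{\mathsf d}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Iterated Sumsets and Coset Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite set affinely generating an abelian group $G$, let $n\geq 3$, and suppose $nA$ is aperiodic. Kneser's Theorem gives $|nA|\geq n|A|-n+1$, and Grynkiewicz described $A$ when the excess over this bound is less than $2n-4$. We bound the excess from below in terms of the shortest coset progression containing $A$. The bound is attained for every $n$, and it yields a structure theorem for $|nA|$ as large as $\frac18n^2(|A|-1)$. It is proved without further hypotheses once $n$ exceeds an absolute constant, and for every $n\geq 3$ when $A$ has small density or the excess is at most a small multiple of $n^2|A|$. For all $n\geq 3$ and all densities, we also find the exact threshold below which $A$ must lie in a coset progression of size $O(|nA|/n)$.
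\end{abstract}

\maketitle

\section{Notation and Overview}

\subsection{Notation}
Let $G$ be an abelian group and $A\subseteq G$ a finite, nonempty subset. We write $nA$ for the set of sums of $n$ elements of $A$, with $0A=\{0\}$, and set $\Delta_i(A)=|iA|-|(i-1)A|$. The set $A$ is \emph{aperiodic} if its stabilizer $\mathsf H(A)=\{x\in G:\;x+A=A\}$ is trivial. We let $\la A\ra_*=\la A-A\ra$. For $K\leq G$, the quotient map is $\phi_K:G\to G/K$, and the \emph{$K$-slices} of $A$ are its nonempty intersections with $K$-cosets. Intervals $[a,b]$ consist of integers, and $C_m=\Z/m\Z$.

A \emph{coset progression} is a set $z+\{0,y,\ldots,\ell y\}+H$ with $z,y\in G$, $\ell\geq 1$ and $H\leq G$ finite. Suppose $\la A\ra_*=G$ is nontrivial. The \emph{width} $w(A)$ is the least value of $\ell|H|$ over all coset progressions containing $A$, with $w(A)=\infty$ if there are none. The \emph{connectivity} of $A$, familiar from Hamidoune's isoperimetric method \cite{ham}, is
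$$\kappa(A)=\min\{|A+K|-|K|:\;K<G\mbox{ finite and proper}\}.$$
We abbreviate these to $w$ and $\kappa$. The definitions give
\be\label{basic}\tfrac12|A|\leq \kappa\leq \min\{|A|-1,\,w\}\quad\mbox{and}\quad |nA|\leq (n+1)w.\ee

A map $\psi$ from $A$ to an abelian group is a \emph{Freiman $j$-homomorphism} if $\psi(a_1)+\ldots+\psi(a_j)$ depends only on $a_1+\ldots+a_j$. The \emph{Freiman dimension} $\fd_j(A)$ is the dimension of the space of real-valued Freiman $j$-homomorphisms on $A$, modulo constants. It is non-increasing in $j$. Constants implied by $\ll$, $\gg$ and $O(\cdot)$ are absolute.

\subsection{Overview}
Passing to $G/\mathsf H(nA)$ reduces the study of small iterated sumsets to the case when $nA$ is aperiodic, where $|nA|\geq n|A|-n+1$ by Kneser's Theorem. Grynkiewicz \cite[Theorem 1.1]{gry} described the sets that exceed this bound by less than $2n-4$, with applications to subsequence sums in \cite{gry} \cite{gry2}. For $|A|\geq 4$ his description has five families, and reading off their widths gives the following statement.

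\begin{theirtheorem}[\cite{gry}]\label{thm-gry}
Let $G$ be an abelian group, let $A\subseteq G$ be finite with $\la A\ra_*=G$ and $|A|\geq 4$, and let $n\geq 3$. If $nA$ is aperiodic and $|nA|<(|A|+1)n-3$, then $w\leq |A|$.
\end{theirtheorem}

Much more is known over the integers, where Lev \cite{lev} proved
\be\label{lev}\Delta_i(A)\geq \min\{w,\;i(|A|-2)+1\}.\ee
In groups with torsion, results reaching beyond Theorem \ref{thm-gry} are of two kinds. Some assume small doubling, such as Lev's theorems for cyclic groups \cite{lev-cyclic} and groups with moderate torsion \cite{lev-torsion}, and Griesmer's stability theorem \cite{gri}. Others, due to Tao and Vu \cite{taovu} and Tao \cite{tao}, allow $|nA|$ to be of order $n^2|A|$ or larger, but lose constant factors in both range and conclusion. Our main result is an exact inequality in the quadratic range. It applies even when $nA$ misses only one element of $G$.

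\begin{theorem}\label{thm-main}
There are absolute constants $n_0,\,C,\,c>0$ with the following property. Let $G$ be a nontrivial abelian group, let $A\subseteq G$ be finite with $\la A\ra_*=G$, let $n\geq 3$, and suppose $nA$ is aperiodic. Then
\be\label{main}
|nA|\geq n|A|-n+1+\sum_{i=1}^{n}\min\Big\{w-\kappa,\;\Big\lceil\frac{i-1}{2}\kappa\Big\rceil,\;\Big\lceil\frac{n-i}{2}\kappa\Big\rceil\Big\}
\ee
whenever
\begin{itemize}
\item[1.] $n\geq n_0$, or
\item[2.] $|G|\geq C|A|$, or
\item[3.] $|nA|\leq n|A|-n+1+cn^2|A|$.
\end{itemize}
\end{theorem}

In this setting, either $\kappa=w$ or $\kappa\geq \frac{2n}{2n+1}(|A|-1)$, so $\kappa$ can be eliminated at little cost. We record two ways of doing so. The case $r=1$ of the first has exactly the thresholds of Theorem \ref{thm-gry}, including the restriction $|A|\geq 4$.

\begin{corollary}\label{cor-linear}
Assume the hypotheses of Theorem \ref{thm-main}, including one of Items 1--3, and let $r\geq 0$ be an integer with $|A|>(2+\frac1n)r+1$. If $|nA|<(|A|+r)n-2r-1$, then $w<|A|+r$.
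\end{corollary}

\begin{corollary}\label{cor-quadratic}
Assume the hypotheses of Theorem \ref{thm-main}, including one of Items 1--3. If $|nA|<\frac18n^2(|A|-1)$, then $w<\frac14n(|A|-1)$ and
$$nw-\frac{2w^2}{|A|-1}\leq |nA|\leq (n+1)w.$$
\end{corollary}

If a constant factor may be lost in the width, the range roughly doubles and Items 1--3 are not needed.

\begin{theorem}\label{thm-threshold}
There is an absolute constant $C'$ with the following property. Let $G$ be a nontrivial abelian group, let $A\subseteq G$ be finite with $\la A\ra_*=G$, let $n\geq 3$, and suppose $nA$ is aperiodic.
\begin{itemize}
\item[1.] If $|nA|<n|A|-n+1+\frac14n(n-1)\kappa$, then $w\leq C'|nA|/n$.
\item[2.] If $|G|\geq C'|nA|$, then
\be\label{onesided}|nA|\geq n|A|-n+1+\sum_{i=1}^{n}\min\Big\{w-\kappa,\;\Big\lceil\frac{i-1}{2}\kappa\Big\rceil\Big\}.\ee
\end{itemize}
\end{theorem}

The following examples show that these bounds are attained. In both, $n\geq 3$, $K=C_q$ with $q\geq 2$, and $t\geq 0$ is an integer with $nt\leq q-2$. Given a group $G_0$ generated by a three-element set $X=\{0,x_1,x_2\}$, we take
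$$G=G_0\oplus K\quad\mbox{and}\quad A=\big(\{0\}\times[0,t]\big)\cup\big(\{x_1,x_2\}\times K\big).$$
If $0$ is not a sum of between $1$ and $n$ terms from $\{x_1,x_2\}$, then $nA$ is aperiodic and $|nA|=(|nX|-1)q+nt+1$. If $|G_0|\geq 4$, then $\kappa=2q$. Indeed, $K$ gives this value. For any finite $L<G$, put $L'=L+K$. Either $L'=G$ and $|A+L|-|L|\geq \frac12|G|\geq 2q$, or else $|A+L|-|L|\geq |A+L'|-|L'|\geq 2q$.

\subsection*{Example A.1} Let $2\leq \ell\leq \frac{n+3}{2}$, $N=\ell(n+3-\ell)-1$, $G_0=C_N$ and $X=\{0,1,\ell\}$. The integer sumset $n\{0,1,\ell\}$ contains $[0,N-1]$ and no positive multiple of $N$. Hence $nA$ is aperiodic and $|nA|=(N-1)q+nt+1$. This is equality in \eqref{main}, provided $w=\ell q$.

Clearly $w\leq \ell q$. Suppose $A$ lies in a coset progression with $\ell'|H|<\ell q\leq \frac12|G|$. Then $\phi_H(A)$ lies in an arc shorter than half of the cyclic group $G/H$, which forces $K\leq H$. The positions of the three points of $X$ in the progression satisfy an integer affine relation. Multiplying it by $|H/K|$ gives a nontrivial relation in $X$ with the same number of summands, at most $\ell'|H/K|\leq \ell-1$, on each side. This is impossible, as the integers $i+j\ell$ with $i,j\geq 0$ and $i+j\leq \ell-1$ are distinct and less than $N$.

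\subsection*{Example A.2} Taking $G_0=\Z$ and $X=\{0,1,\ell\}$ with $\ell\geq 2$ gives $w=\ell q$ and equality in \eqref{onesided}. Taking $G_0=\Z^2$ with basis $x_1,x_2$ gives $w=\infty$ and $|nA|=n|A|-n+1+\frac14n(n-1)\kappa$. Thus the threshold in Theorem \ref{thm-threshold}.1 is optimal for every $n$.

\medskip

We expect \eqref{main} to hold without Items 1--3, but have not proved this. The case left open has $n<n_0$, density above $1/C$, and excess above $cn^2|A|$, all at once. The constants $n_0$, $C$ and $C'$ are effective but very large. The constant $c$ depends on \cite{gri} and is not explicit.

Section \ref{sec-positive} extends \eqref{lev} to sets of positive Freiman dimension in any abelian group, and deduces \eqref{main} when $\fd_{\lceil n/2\rceil}(A)>0$. Section \ref{sec-zero} shows that a set of at most quadratic growth with $\fd_j(A)=0$ fills the group in about $2j$ steps. Section \ref{sec-proofs} combines the two.

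\section{Prerequisites}

We use the pigeonhole principle in the form that two subsets of $K$-cosets with total size greater than $|K|$ sum to a full $K$-coset. The next theorem collects standard results; see \cite{book}.

\begin{theirtheorem}
Let $A,\,B,\,A_1,\ldots,A_n$ be finite, nonempty subsets of an abelian group.
\begin{itemize}
\item[1.] (Kneser) If $H=\mathsf H(\sum_i A_i)$, then $|\sum_iA_i|\geq \sum_i|A_i+H|-(n-1)|H|$.
\item[2.] (Kemperman--Scherk) If some element of $A+B$ has exactly one representation $a+b$, then $|A+B|\geq |A|+|B|-1$.
\item[3.] (Pl\"unnecke) If $|2A|\leq D|A|$, then $|jA|\leq D^j|A|$ for all $j\geq 1$.
\end{itemize}
\end{theirtheorem}

In particular, if $\la A\ra_*=G$ and $jA\neq G$, then $|jA|\geq j\kappa\geq \frac12j|A|$. We also need three more recent results. In the first, $\Omega$ is a field and $\Omega^N$ has coordinatewise multiplication. For subspaces $S$ and $T$, we write $ST$ for the span of all products, and $\mathrm{St}(S)=\{x\in\Omega^N:\;xS\subseteq S\}$.

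\begin{theirtheorem}[Mirandola and Z\'emor {\cite[Section 3]{mz}}]\label{thm-mz}
If $S,T\subseteq \Omega^N$ are nonzero subspaces, then $\dim ST\geq \dim S+\dim T-\dim \mathrm{St}(ST)$.
\end{theirtheorem}

\begin{theirtheorem}[Green and Ruzsa \cite{gr}]\label{thm-gr}
If $B$ is a finite, nonempty subset of an abelian group with $|2B|\leq D|B|$, then $B\subseteq z+\{\sum_{\nu=1}^d m_\nu y_\nu:\;0\leq m_\nu<N_\nu\}+H$, where $H$ is a finite subgroup and both $d$ and $N_1\cdots N_d|H|/|B|$ are bounded in terms of $D$.
\end{theirtheorem}

The following is the case of \cite[Theorem 1.15]{gri} with $G$ finite and equal summands, omitting conclusions we do not use.

\begin{theirtheorem}[Griesmer]\label{thm-gri}
For every $\varepsilon>0$ there are $\delta>0$ and $d\geq 1$ such that, if $G$ is a finite abelian group, $A\subseteq G$, $|A|>\varepsilon|G|$ and $|2A|\leq 2|A|+\delta|G|$, then one of the following holds for some $K\leq G$ of index at most $d$.
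\begin{itemize}
\item[(i)] $|2A+K|\leq |2A|+\varepsilon|K|$.
\item[(ii)] There is a $K$-slice $A_0$ of $A$ with $A_1=A\setminus A_0$ nonempty and $|A_1+K|\leq |A_1|+\varepsilon|K|$.
\item[(iii)] $A$ lies in a coset progression with fewer than $|A|+\varepsilon|G|$ elements.
\end{itemize}
\end{theirtheorem}

From now on, $G$ is nontrivial and $A\subseteq G$ is finite with $\la A\ra_*=G$. We note that
\be\label{dimzero}\fd_j(A)=0\quad\mbox{implies that $G$ is finite and $w\geq |G|/j$.}\ee
Indeed, an infinite $G$ has a nonzero homomorphism to $\Z$. If $G$ is finite and $A$ lies in a coset progression with $j\ell<|G/H|$, then position in the progression is a nonconstant Freiman $j$-homomorphism.

\begin{lemma}\label{lem-holes}
Let $n\geq 2$ with $nA$ aperiodic, and let $K\leq G$ be finite and nontrivial. Suppose $|A+K|-|A|=|K|-1-t$ with $t\geq 0$. Then there is a $K$-slice $A_0$, with $|A_0|\geq t+1$, such that every sum of two $K$-slices other than $A_0+A_0$ is a full coset. No other sum of $n$ slices meets $nA_0+K$, and
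$$|nA|=|n(A+K)|-|K|+|nA_0|\quad\mbox{with}\quad n(|A_0|-1)+1\leq |nA_0|\leq |K|-1.$$
\end{lemma}

\begin{proof}
Each slice has at least $t+1$ elements, and two distinct slices have more than $|K|$ elements in total. Hence at most one slice has size at most $\frac12|K|$. Such a slice $A_0$ exists, since otherwise $2A$ would be $K$-periodic. The pigeonhole principle gives the claim about sums of two slices, so $nA$ is the union of $nA_0$ and a $K$-periodic set. As $nA$ is aperiodic, this union is disjoint and $nA_0$ is aperiodic. Kneser's Theorem finishes the proof.
\end{proof}

When $nA$ is aperiodic, it follows that
\be\label{holes}|A+K|-|A|\geq |K|-1-\frac{|K|-2}{n}\quad\mbox{for all finite, nontrivial $K\leq G$},\ee
and that
\be\label{kappa}\kappa=w\quad\mbox{or}\quad \kappa\geq \frac{2n}{2n+1}(|A|-1).\ee
To see \eqref{kappa}, assume $t=|A|-1-\kappa>0$ and let $K$ attain $\kappa$. If $|\phi_K(A)|=2$, then $w\leq |K|=\kappa$. Otherwise, Lemma \ref{lem-holes} gives $nt\leq |K|\leq \frac12\kappa$.

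\section{Sets of Positive Freiman Dimension}\label{sec-positive}

We first extend \eqref{lev} to groups of torsion-free rank one. The proof adapts Castelnuovo's method of cutting a projective curve by a general hyperplane \cite[Chapter III]{acgh}; see \cite{elias} for the relation between sumsets of integers and monomial curves. Our curve has $|H|$ components, and a differentiation argument, in the spirit of the classical trisecant lemma, replaces the general position theorem.

\begin{proposition}\label{prop-rankone}
Let $G=\Z\oplus H$ with $H$ finite, and let $\psi:G\to \Z$ be the projection. Suppose $\min\psi(A)=0$ and $\max\psi(A)=\ell$, and let $i\geq 1$. Then either $\Delta_i(A)\geq \ell|H|$, or there is a subgroup $K\leq H$ with $s=|\phi_K(A)|\geq 3$ and $\Delta_i(A)\geq (i(s-2)+1)|K|$.
\end{proposition}

\begin{proof}
Let $T_a$, for $a\in A$, be indeterminates, let $F=\C(T_a:\,a\in A)$, and let $\Omega$ be an algebraic closure of $F$. Let $\Gamma$ be the set of homomorphisms $\chi:G\to\Omega^\times$ with $\sum_{a\in A}T_a\chi(a)=0$. Writing $\chi(e,g)=x^e\eta(g)$ with $x\in \Omega^\times$ and $\eta\in\widehat H=\mathrm{Hom}(H,\C^\times)$, the condition reads
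$$f_\eta(x):=\sum_{a=(e,g)\in A}T_a\eta(g)x^e=0.$$
The polynomial $f_\eta$ has degree $\ell$ and nonzero constant term. It is a linear form in the $T_a$ with coprime coefficients in $\C[x]$, so it is irreducible over $F$ by Gauss's Lemma. Thus $\Gamma$ is the disjoint union of sets $\Gamma_\eta$, for $\eta\in\widehat H$, each a single $\mathrm{Gal}(\Omega/F)$-orbit of size $\ell$.

Let $W\subseteq\Omega^\Gamma$ be spanned by the vectors $(\chi(a))_{\chi\in\Gamma}$, for $a\in A$. Evaluation on $\Gamma$ maps the span of $iA$ in the group algebra $\Omega[G]$ onto $W^i$. Its kernel contains $f=\sum_aT_a[a]$ times the span of $(i-1)A$. Since $f$ is not a zero divisor in $\Omega[G]\cong\prod_\eta\Omega[x,x^{-1}]$, we obtain
\be\label{section}\Delta_i(A)\geq \dim W^i.\ee

\subsection*{Step A} We decompose $W^i$.

The algebra $\mathrm{St}(W^i)$, like every unital subalgebra of $\Omega^\Gamma$, consists of the functions constant on the blocks of some partition of $\Gamma$. Thus $W^i$ is the direct sum of its restrictions $W^i|_B$ to the blocks $B$, and only constants stabilize $W^i|_B$. The same is then true of $W^j|_B$ for $j\leq i$, so Theorem \ref{thm-mz} gives
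\be\label{block}\dim W^i|_B\geq i(\dim W|_B-1)+1.\ee

Let $\theta\in \widehat H$, viewed as a character of $G$, and let $\sigma$ be any automorphism of $\Omega$ over $\C$ with $\sigma(T_a)=\theta(a)T_a$ for all $a$. Then $\chi\mapsto\theta\cdot(\sigma\circ\chi)$ permutes $\Gamma$ and maps $\Gamma_\eta$ to $\Gamma_{\theta\eta}$. These permutations act transitively on $\Gamma$. They preserve $\dim W^j|_Y$ for all $j$ and $Y\subseteq\Gamma$, this being the rank of the matrix $(\chi(g))_{\chi\in Y,\,g\in jA}$. They therefore permute the blocks, since $Y$ is a union of blocks exactly when $\dim W^i|_Y+\dim W^i|_{\Gamma\setminus Y}=\dim W^i$.

Consequently, $|B|$ and $m=\dim W|_B$ do not depend on the block $B$. If $|B|=1$, then $\dim W^i=\ell|H|$ and we are done. Assume $|B|\geq 2$. Since $\la A\ra_*=G$, distinct characters are not proportional on $A$, and so $m\geq 2$.

\subsection*{Step B} Fix a block $B$, regard its characters as vectors in $\Omega^A$, and let $U$ be their span, so $\dim U=m$. We show that $\Pi=U+\Omega\,\psi\chi$ does not depend on $\chi\in B$, has a basis in $\C^A$, and has dimension $m+1$. Here $\psi\chi$ is the pointwise product.

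The derivations $\partial/\partial T_a$ extend uniquely to $\Omega$. For $v\in\Omega^A$, let $\partial_v=\sum_av_a\,\partial/\partial T_a$ act coordinatewise on $\Omega^A$, and let $\la\cdot,\cdot\ra$ be the standard bilinear form. If $\chi\in\Gamma$ corresponds to $(x,\eta)$, differentiating $f_\eta(x)=0$ gives $\partial_vx=-\la v,\chi\ra/f'_\eta(x)$. Hence
\be\label{deriv}\partial_v\chi=\la v,\chi\ra\,\tau_\chi,\quad\mbox{where}\quad \tau_\chi=-\frac{\psi\chi}{xf'_\eta(x)}.\ee
Let $u\in U^\perp$. Applying $\partial_v$ to any linear relation $\sum_{\chi\in B}\mu_\chi\chi=0$ in $\Omega^A$, and pairing with $u$, gives
$$\sum_{\chi\in B}\mu_\chi\la v,\chi\ra\la u,\tau_\chi\ra=0.$$
The vectors $(\la v,\chi\ra)_{\chi\in B}$ form $W|_B$, and the relations $(\mu_\chi)$ form its annihilator. Thus $(\la u,\tau_\chi\ra)_{\chi\in B}$ stabilizes $W|_B$ and must be constant. As $u\in U^\perp$ was arbitrary, the $\tau_\chi$ with $\chi\in B$ are congruent modulo $U$. So $\Pi$ does not depend on $\chi$, and $\partial_vU\subseteq\Pi$ for all $v$.

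If $\la v,\chi\ra=0$ for some $\chi\in B$, then $\partial_v(\psi\chi)=0$ by \eqref{deriv}, whence $\partial_v\Pi\subseteq\Pi$. Such $v$ span $\Omega^A$ because $m\geq 2$. Therefore $\Pi$ is stable under every $\partial/\partial T_a$. The derivatives of its reduced echelon basis lie in $\Pi$ and vanish in the pivot coordinates, so they are zero, and this basis lies in $\C^A$. Finally, the vector $(T_a)_{a\in A}$ is orthogonal to $U$ but to no nonzero vector of $\C^A$. Thus $\Pi\neq U$, and $\dim\Pi=m+1$.

\subsection*{Step C} We find $K$.

For each block $B$, let $E(B)=\{\eta:\;B\cap\Gamma_\eta\neq\emptyset\}$. Two blocks meeting the same $\Gamma_\eta$ are conjugate under $\mathrm{Gal}(\Omega/F)$, and so have the same set $E(B)$. Hence the sets $E(B)$ partition $\widehat H$. By Step A, this partition is translation invariant. It is therefore the partition into cosets of the annihilator $K^\perp$ of some $K\leq H$. In particular, there are at least $|K|$ blocks.

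Take $B$ with $E(B)=K^\perp$. Every vector in $\Pi$ is then constant on the $K$-slices of $A$. Conversely, let $\eta\in K^\perp$ and $\chi\in B\cap\Gamma_\eta$. The corresponding root $x$ is transcendental over $\C$, and $\Pi$ is defined by complex linear equations. So $\Pi$ contains the coefficient of each power $x^e$ in $\chi$, namely the vector equal to $\eta$ on $A\cap\psi^{-1}(e)$ and zero elsewhere. These vectors span all functions constant on $K$-slices. Hence $|\phi_K(A)|=\dim \Pi=m+1\geq 3$, and the proposition follows from \eqref{section} and \eqref{block}.
\end{proof}

\begin{corollary}\label{cor-increment}
Suppose $\fd_i(A)>0$. Then either $\Delta_i(A)\geq w$, or there is a finite $K<G$ with $s=|\phi_K(A)|\geq 3$ and $\Delta_i(A)\geq (i(s-2)+1)|K|$. In particular, $\Delta_i(A)\geq\min\{w,\,\lceil\frac{i+1}{2}\kappa\rceil\}$.
\end{corollary}

\begin{proof}
Assume $0\in A$. If $G$ has torsion-free rank one, Proposition \ref{prop-rankone} applies after a translation. If $G=\Z^r\oplus H$ with $H$ finite and $r\geq 2$, map $\Z^r$ onto $\Z$ by $(x_\nu)\mapsto\sum_\nu x_\nu M^{\nu-1}$. For large $M$, this preserves $\Delta_i(A)$ and every $|\phi_K(A)|$ with $K\leq H$, and makes $\ell>|iA|$. The second alternative follows.

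If $G$ is finite, choose a nonconstant Freiman $i$-homomorphism $\psi$ with $\psi(0)=0$. It can be taken integer-valued, as the defining equations are rational. The set $\tilde A=\{(\psi(a),a):\;a\in A\}\subseteq \Z\oplus G$ generates a group isomorphic to $\Z\oplus H$ with $H\leq G$, and $\Delta_i(\tilde A)=\Delta_i(A)$. Apply Proposition \ref{prop-rankone} to a translate of $\tilde A$. Projecting to $G$ shows that $\ell|H|\geq w$ and $|\phi_K(\tilde A)|\geq |\phi_K(A)|$. This gives one of the two alternatives, since $|\phi_K(A)|\leq 2$ would imply $w\leq |K|\leq\Delta_i(A)$.

The last claim holds because $(s-1)|K|\geq \kappa$ and $i(s-2)+1\geq \frac{i+1}{2}(s-1)$ for $s\geq 3$.
\end{proof}

\begin{lemma}\label{lem-positive}
Let $n\geq 3$ with $nA$ aperiodic, and let $h=\lceil n/2\rceil$. If $\fd_h(A)>0$, then \eqref{main} holds. If $\fd_n(A)>0$, then \eqref{onesided} holds.
\end{lemma}

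\begin{proof}
Let $t=|A|-1-\kappa$ and $S_j=\sum_{i=1}^j\min\{w,\lceil\frac{i+1}{2}\kappa\rceil\}$. The right sides of \eqref{main} and \eqref{onesided} are $nt+1+S_h+S_{n-h}$ and $nt+1+S_n$. If $t=0$, both claims follow from Corollary \ref{cor-increment} and Kneser's bound $|nA|\geq |hA|+|(n-h)A|-1$. So assume $t>0$, let $K$ attain $\kappa$, let $A_0$ be given by Lemma \ref{lem-holes}, and set $A^+=A+K$.

We claim that a real-valued Freiman $j$-homomorphism $\psi$ on $A$, with $j\geq 2$, extends to one on $A^+$. A slice $A_1\neq A_0$ misses at most $|A_0|-1<\frac13|K|$ elements of its coset, so any three translates of $A_1$ by elements of $K$ intersect. Hence $g\mapsto\psi(a+g)-\psi(a)$, for any $a$ with $a,\,a+g\in A$, is a well-defined homomorphism $K\to\R$. It vanishes, so $\psi$ is constant on slices, and we extend it to be constant on their cosets. Two sums of $j$ slices in the same coset must intersect, since either both are $jA_0$ or one is the full coset. This proves the claim.

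We have $w(A^+)\geq w$, $\kappa(A^+)\geq\kappa$ and $|A^+|=|K|+\kappa$. Thus, if $\fd_j(A)>0$, Corollary \ref{cor-increment} gives $|iA^+|\geq |K|+S_i$ for $1\leq i\leq j$. Also, $|nA|\geq |nA^+|-|K|+nt+1$ by Lemma \ref{lem-holes}. Taking $j=n$ proves \eqref{onesided}. For \eqref{main}, note that $n\phi_K(A_0)$ has a unique representation in $h\phi_K(A)+(n-h)\phi_K(A)$. The Kemperman--Scherk Theorem then gives $|nA^+|\geq |hA^+|+|(n-h)A^+|-|K|\geq |K|+S_h+S_{n-h}$.
\end{proof}

\section{Sets of Freiman Dimension Zero}\label{sec-zero}

We begin with sets resembling Example A.1, for which no error term can be afforded.

\begin{lemma}\label{lem-three}
Let $h\geq 2$ with $\fd_h(A)=0$, and let $K<G$ satisfy $|\phi_K(A)|=3$ and $|A|>\frac32|K|$. Then $(2h-1)A=G$.
\end{lemma}

\begin{proof}
Let $A_1,A_2,A_3$ be the $K$-slices in non-increasing order of size, and let $X=\{x_1,x_2,x_3\}$ consist of their images. Since $\fd_h(X)=0$, there are two linearly independent vectors $v\in\Z^3$ with $\sum_\nu v_\nu=0$ and $\sum_\nu v_\nu x_\nu=0$ whose positive entries sum to at most $h$. The associated binomials $Y^{v^+}-Y^{v^-}$ are forms $P,Q\in\C[Y_1,Y_2,Y_3]$ of degree at most $h$. They are coprime, since no variable divides them and they have finitely many common projective zeros with $Y_1Y_2Y_3\neq 0$.

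For a general linear form $L$, the complete intersection $\C[Y_1,Y_2,Y_3]/(P,Q,L)$ vanishes in degrees above $\deg P+\deg Q-2$, and so in degree $2h-1$. The graded ring whose $i$-th component is the span of $iX$ in $\C[G/K]$ is a quotient of $\C[Y_1,Y_2,Y_3]/(P,Q)$. In it, multiplication by $L$ therefore maps degree $2h-2$ onto degree $2h-1$. Hence $|(2h-1)X|\leq |(2h-2)X|$, which forces $(2h-2)X=G/K$.

We have $|A_1|>\frac12|K|$ and $|A_1|+|A_2|>|K|$. If also $|A_1|+|A_3|>|K|$, then $A_1+A$ is $K$-periodic and $A_1+(2h-2)A=G$. Otherwise $|A_2|>\frac12|K|$, so every sum of slices having two summands from $\{A_1,A_2\}$ is a full coset. Each element of $G/K$ lies in both $x_1+(2h-2)X$ and $x_2+(2h-2)X$, and it cannot equal both $x_1+(2h-2)x_3$ and $x_2+(2h-2)x_3$. It therefore has a representation of the required kind.
\end{proof}

The next two proofs use the following construction. Let $B$ be a finite set and $p$ a map from $B$ onto a spanning subset of an $r$-dimensional real space. Choose $b_1,\ldots,b_r\in B$ maximizing $|\det(p(b_1),\ldots,p(b_r))|$, and use the $p(b_\nu)$ as a basis. By Cramer's rule, all coordinates of all points of $p(B)$ have absolute value at most $1$. Thus there is $B'\subseteq B$, with $|B'|\geq 3^{-r}|B|$, on which the integer parts of the coordinates are constant. We call $(b_1,\ldots,b_r;B')$ a \emph{frame} for $p$.

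\begin{lemma}\label{lem-cover}
For every $D\geq 1$ there is an integer $M=M(D)$ with the following property. Let $G$ be finite and let $B\subseteq G$ satisfy $\la B\ra_*=G$ and $|2B|\leq D|B|$. If $i,j\geq 1$, $\fd_i(B)\leq 2$ and $\fd_j(B)=0$, then $(2j+Mi)B=G$. In particular, $\fd_j(B)=0$ implies $|G|\leq D^{(M+2)j}|B|$.
\end{lemma}

\begin{proof}
Assume $0\in B$. Theorem \ref{thm-gr} provides a homomorphism $\pi:\Z^d\oplus H\to G$, a symmetric box $R\subseteq\Z^d$, and a set $\tilde B\subseteq R\times H$ containing $0$ that $\pi$ maps bijectively onto $B$. Here $d$ and $|R||H|/|B|$ are bounded in terms of $D$. Let $\tilde G=\la\tilde B\ra$, let $p$ be the projection to $\Z^d$, let $V$ be the real span of $p(\tilde B)$, and let $r=\dim V$. Take a frame $(b_1,\ldots,b_r;B')$ for $p$ on $\tilde B$, and let $L=\la b_1,\ldots,b_r\ra$. The elements of $B'$ are distinct modulo $L$.

Suppose $s\geq 1$ and $s\tilde B+L\neq\tilde G$. By Kneser's Theorem, $s\tilde B$ meets at least $\frac12s3^{-r}|B|$ cosets of $L$. Adding the sums of at most $s$ of the $b_\nu$ to representatives of these cosets gives
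$$|2s\tilde B|\geq \frac{s^{r+1}|B|}{2\cdot 3^r\,r!}.$$
On the other hand, two points of $p(2s\tilde B)$ that are congruent modulo the $4s$-dilate of $V\cap\Z^d$ differ by $4s$ times a point of $R$. So $|2s\tilde B|\leq (4s)^r|R||H|$. Comparing the two estimates bounds $s$. Hence $M_1\tilde B+L=\tilde G$ for an integer $M_1$ depending only on $D$.

A nonzero linear form on $V$ vanishing on $p\big(\ker\pi\cap(s\tilde B-s\tilde B)\big)$ induces a nonconstant Freiman $s$-homomorphism on $B$. This set therefore spans a subspace of codimension at most $\fd_s(B)$. Using $s=i$ and then $s=j$, we find $v_\nu\in\ker\pi\cap(j_\nu\tilde B-j_\nu\tilde B)$, for $\nu\in[1,r]$, such that the $p(v_\nu)$ are a basis of $V$ and $J:=\sum_\nu j_\nu\leq 2j+di$. Let $Q$ be the convex hull of $p(\tilde B)$. Its dilate $j_\nu Q$ contains a translate of the segment from $0$ to $p(v_\nu)$, so $JQ$ contains a translate of the parallelepiped spanned by the $p(v_\nu)$. Consequently, every element of $G$ equals $\pi(x)$ for some $x\in\tilde G$ with $p(x)\in JQ$.

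For such $x$, Carath\'eodory's Theorem gives $p(x)=\sum_{\nu=0}^r\lambda_\nu p(a_\nu)$ with $a_\nu\in\tilde B$, $\lambda_\nu\geq 0$ and $\sum_\nu\lambda_\nu=J$. Let $y=\sum_\nu\lfloor\lambda_\nu\rfloor a_\nu\in J\tilde B$, and choose $y'\in M_1\tilde B$ with $x-y-y'=\sum_\nu m_\nu b_\nu\in L$. Taking coordinates shows $|m_\nu|\leq M_2:=M_1+d+1$. Therefore
$$x+M_2(b_1+\ldots+b_r)\in (J+M_1+2dM_2)\tilde B.$$
The translation does not depend on $x$, so $(J+M_1+2dM_2)B=G$, proving the first claim. The second follows by taking $i=j$ and applying Pl\"unnecke's inequality.
\end{proof}

We apply this at a scale with bounded doubling, a device also used in \cite{taovu} \cite{tao}.

\begin{proposition}\label{prop-cover}
There is an absolute constant $C_1$ such that, if $n\geq 216$, $|nA|\leq n^2|A|$ and $\fd_j(A)=0$, then $qA=G$ for every integer $q\geq 2j+C_1n^{2/3}$.
\end{proposition}

\begin{proof}
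Assume $0\in A$, and let $i=\lceil 6n^{2/3}\rceil\leq n$. Suppose $\fd_i(A)\geq 3$. Take a Freiman $i$-homomorphism $p:A\to\R^3$ with $p(0)=0$ and spanning image, and a frame $(b_1,b_2,b_3;A')$ for it. The sums $a+\sum_\nu m_\nu b_\nu$, with $a\in A'$, $m_\nu\geq 0$ and $\sum_\nu m_\nu\leq i-1$, are distinct, as one sees by applying $p$ and taking integer parts. Thus $|iA|\geq\frac1{27}\binom{i+2}{3}|A|>n^2|A|$, a contradiction. So $\fd_i(A)\leq 2$.

Some power of two $m\leq\sqrt n$ satisfies $|2mA|\leq 16|mA|$, for otherwise $|nA|>n^2|A|$. Let $B=mA$. For $s\geq 2$, a Freiman $s$-homomorphism $\psi$ on $B$ with $\psi(0)=0$ satisfies $\psi(a_1+\ldots+a_m)=\psi(a_1)+\ldots+\psi(a_m)$ for all $a_\nu\in A$. Hence $\fd_s(B)\leq\fd_{sm}(A)$. Apply Lemma \ref{lem-cover} to $B$ with $D=16$ and the orders $\lceil i/m\rceil$ and $\lceil j/m\rceil+1$. It gives $qA=G$ for $q\geq 2j+4m+M(i+m)$.
\end{proof}

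The last lemma is needed only for Item 3 of Theorem \ref{thm-main}.

\begin{lemma}\label{lem-dense}
There is an absolute constant $c_1>0$ such that, if $3A$ is aperiodic and $r:=|3A|-(3|A|-2)\leq c_1|A|$, then $\fd_2(A)>0$.
\end{lemma}

\begin{proof}
Suppose $\fd_2(A)=0$, so that $G$ is finite and $w\geq\frac12|G|$ by \eqref{dimzero}. Kneser's Theorem gives $|G|\geq 3|A|-1$ and $|2A|\leq 2|A|-1+r$. As we take $c_1\leq 1$, Lemma \ref{lem-cover} with $D=3$ shows $|A|>\varepsilon|G|$ for an absolute $\varepsilon$ with $0<\varepsilon\leq \frac1{20}$. Let $\delta$ and $d$ be given by Theorem \ref{thm-gri}, and set $c_1=\min\{\delta,\varepsilon/d\}$. That theorem now applies, and its subgroup satisfies $r\leq\varepsilon|K|$.

We have $|A|\neq 2$ since $w>1$, and $|A|\neq 3$ by Lemma \ref{lem-three}. As $w>|A|$, Theorem \ref{thm-gry} gives $r\geq 2$, so $K$ is nontrivial. Conclusion (iii) would give $w<|A|+\varepsilon|G|<\frac12|G|$, so two cases remain.

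\subsection*{Case A} Theorem \ref{thm-gri}(i) holds.

Enlarging $K$, we may assume $K=\mathsf H(2A+K)$. Then Kneser's Theorem gives $2|A+K|-|K|\leq |2A+K|\leq 2|A|-1+2\varepsilon|K|$. This contradicts the bound $|A+K|-|A|\geq\frac13(2|K|-1)$ from \eqref{holes}.

\subsection*{Case B} Theorem \ref{thm-gri}(ii) holds.

Translate so that $A_0\subseteq K$, and let $X=\phi_K(A_1)$ and $Z=2X\cup 3X$. Then $\phi_K(3A)=\{0\}\cup X\cup Z$. The set $3A$ contains every coset in $Z$, and misses at most $\varepsilon|K|$ elements in total from the cosets in $X$. Also,
\be\label{upper}|3A|\leq 3|X||K|+3|A_0|-2+\varepsilon|K|.\ee
If $0\notin Z$, then $|3A|\geq(|X\cup Z|-\varepsilon)|K|+|A_0|$, while \eqref{holes} gives $|A_0|-1\leq(\frac13+\varepsilon)|K|$. If $0\in Z$, then $|3A|\geq(|X\cup Z|-\varepsilon)|K|$, and some coset $y\in X\setminus Z$ is not contained in $3A$, forcing $|A_0|\leq\varepsilon|K|$. Either way, \eqref{upper} implies $|X\cup Z|\leq 3|X|$.

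In $G^*=(G/K)\oplus C_5$, let $A^*=\{0\}\cup(X\times C_5)$, with the point $(y,0)$ removed if $0\in Z$. Then $3A^*$ is obtained from $(X\cup Z)\times C_5$ by adding the point $0$ if $0\notin Z$, and by removing $(y,0)$ otherwise. Thus $3A^*$ is aperiodic and $|3A^*|<3|A^*|$, with $\la A^*\ra_*=G^*$ and $|A^*|\geq 5$. By Theorem \ref{thm-gry}, $A^*$ lies in a coset progression with $\ell|H|\leq |A^*|<\frac12|G^*|$. An arc shorter than half of $G^*/H$ cannot contain four points from a coset of a subgroup of order five, so $C_5\leq H$. Hence $\phi_K(A)=\{0\}\cup X$ has width less than $\frac12|G/K|$. This gives $w<\frac12|G|$, a contradiction.
\end{proof}

\section{Iterated Sumsets}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $h=\lceil n/2\rceil$ and suppose \eqref{main} fails. By Lemma \ref{lem-positive} and \eqref{dimzero}, we have $\fd_h(A)=0$, the group $G$ is finite, and
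\be\label{wide}hw\geq |G|>|nA|.\ee
Since $\sum_{i=1}^n\min\{i-1,n-i\}\leq \frac14n^2$, the failure of \eqref{main} also gives
\be\label{small}|nA|<n|A|+\tfrac18n^2\kappa\leq n^2|A|.\ee
Let $j=\lceil 0.9h\rceil$, and fix $n_0\geq 240$ so that $2j+C_1n^{2/3}\leq n$ for all $n\geq n_0$.

\subsection*{Case A} $n\geq n_0$.

Since $nA\neq G$, Proposition \ref{prop-cover} shows that $\fd_j(A)>0$. Apply Corollary \ref{cor-increment} for each $i\leq j$, and consider its second alternative. If $s\geq 4$, then $(s-2)|K|\geq\frac23(s-1)|K|\geq\frac23\kappa$. If $s=3$, then $|K|\geq\frac23|A|\geq \frac23\kappa$ by Lemma \ref{lem-three}, because $2h-1\leq n$. Setting $\gamma=\frac23\kappa$, we conclude that
$$\Delta_i(A)\geq\min\{w,\,\gamma i\}\quad\mbox{for all $i\in[1,j]$}.$$
Let $u=|nA|/h$, so $u<w$ by \eqref{wide}. As $2j\leq n$, Kneser's Theorem gives
$$hu\geq 2|jA|-1\geq 2\int_0^j\min\{u,\gamma x\}\,dx\geq 2ju-\frac{u^2}{\gamma}.$$
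Thus $u\geq\gamma(2j-h)\geq\frac45\gamma h$, and $|nA|\geq\frac{8}{15}h^2\kappa\geq\frac{2}{15}n^2\kappa$. Since $|A|\leq 2\kappa$ and $n\geq 240$, this contradicts \eqref{small}.

\subsection*{Case B} $n<n_0$ and $|G|\geq C|A|$.

By \eqref{small}, Lemma \ref{lem-cover} applies to $A$ with $D=n_0^2$. It bounds $|G|/|A|$ by an absolute constant, and we take $C$ larger than this constant.

\subsection*{Case C} $n<n_0$ and Item 3 holds.

Set $c=n_0^{-2}\min\{c_1,\frac18\}$ and $r=|3A|-(3|A|-2)$. Kneser's Theorem gives
$$r\leq |nA|-(n|A|-n+1)\leq\min\{c_1,\tfrac18\}|A|\quad\mbox{and}\quad \Delta_2(A)\leq |A|-1+r\leq\tfrac54(|A|-1).$$
By Lemma \ref{lem-dense} and Corollary \ref{cor-increment}, we have $\Delta_2(A)\geq\min\{w,\frac32\kappa\}$. By \eqref{kappa}, either $w=\kappa$ or $\frac32\kappa\geq\frac97(|A|-1)$. In both cases $w\leq\frac54(|A|-1)$. As $h\leq\frac23n$, it follows that $hw\leq n(|A|-1)<|nA|$, contrary to \eqref{wide}.
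\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-linear}]
Suppose $w\geq |A|+r$. Then $w-\kappa\geq r+1$, and \eqref{kappa} gives $\kappa>2r$. Each summand in \eqref{main} with $2\leq i\leq n-1$ is therefore at least $r+1$. Hence $|nA|\geq n|A|-n+1+(n-2)(r+1)=(|A|+r)n-2r-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-quadratic}]
The upper bound on $|nA|$ is in \eqref{basic}. If $w=\kappa$, the remaining claims follow from $|nA|\geq n\kappa$. Otherwise, let $\gamma=\frac12(|A|-1)$ and $\lambda_i=\min\{i,n+1-i\}$. By \eqref{kappa}, we have $\frac12(\lambda_i+1)\kappa\geq\gamma\lambda_i$, so \eqref{main} gives
$$|nA|\geq\sum_{i=1}^n\min\{w,\gamma\lambda_i\}\geq 2\int_0^{n/2}\min\{w,\gamma x\}\,dx.$$
If $w\geq\frac12\gamma n$, the right side is $\frac18n^2(|A|-1)$, contrary to hypothesis. So $w<\frac12\gamma n$, and the right side is $nw-w^2/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-threshold}]
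We may assume $0\in A$ and $|nA|\leq n^2|A|$, since otherwise there is nothing to prove.

Suppose first that $\fd_n(A)>0$. Then \eqref{onesided} holds by Lemma \ref{lem-positive}. Under the hypothesis of Item 1, it forces $w-\kappa<\frac{n-1}{2}\kappa$. The $i$-th summand is then at least $\frac{i-1}{n-1}(w-\kappa)$, so $|nA|\geq n\kappa+\frac n2(w-\kappa)\geq\frac12nw$, as required.

Now suppose $\fd_n(A)=0$. It suffices to show that $|G|\ll|nA|$ and $w\ll|nA|/n$. If $n<n_0$, Lemma \ref{lem-cover} gives $w\leq |G|\ll|A|$, and both follow. Let $n\geq n_0$ and $q=\lfloor n/6\rfloor$. Proposition \ref{prop-cover} gives $3nA=G$ and $\fd_q(A)>0$. By Corollary \ref{cor-increment} and \eqref{basic},
$$|qA|\gg n\min\{w,\,n|A|\}\gg|nA|.$$
Thus $qA$ has bounded doubling, and Pl\"unnecke's inequality yields $|G|=|19qA|\ll|qA|\leq|nA|$.

Choose $i\in[q,2q-1]$ with $\Delta_{i+1}(A)\leq|G|/q$, and let $S=iA$. For a character $\chi$ of $G$, write $\widehat S(\chi)=\sum_{x\in S}\chi(x)$. Since $3S\neq G$, Fourier inversion gives $|S|^3\leq\sum_{\chi\neq 1}|\widehat S(\chi)|^3$. By Parseval's identity, some $\chi\neq 1$ has $|\widehat S(\chi)|\geq|S|^2/|G|\gg|G|$. For $a\in A$, both $S$ and $a+S$ lie in $(i+1)A$, so
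$$|1-\chi(a)|\,|\widehat S(\chi)|\leq 2\Delta_{i+1}(A)\ll|G|/n.$$
Hence $\chi(A)$, which has at least two elements, lies in an arc of length $O(1/n)$. The preimage of this arc is a coset progression with subgroup $\ker\chi$, showing that $w\ll|G|/n\ll|nA|/n$.
\end{proof}

\end{document}
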